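\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bmd}{d_{\rm BM}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{At least eight miles from $L_\infty$ to $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Banach--Mazur distance between $L_\infty[0,1]$ and $\ell_\infty$
is at least $8$; the previous bound, due to Korpalski and Plebanek, was $7.41$.
We also shorten the proof of the known upper bounds.
\end{abstract}
\maketitle

\section{Introduction}

The Banach--Mazur distance $\bmd(X,Y)$ between real Banach spaces $X$ and $Y$ is the
greatest lower bound of the numbers $\|T\|\cdot\|T^{-1}\|$, where $T$ maps $X$
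isomorphically onto $Y$. Pe{\l}czy\'nski \cite{Pe58} used his decomposition method to show
that it is finite for $L_\infty=L_\infty[0,1]$ and $\ell_\infty$.
Its value for this pair is unknown.

Both spaces are of the form $C(K)$, and by the theorem of Amir \cite{Am65} and
Cambern \cite{Ca67} two nonisometric spaces of this form are at distance at least $2$.
Exact distances are available mostly for countable compacta.
Following the work of Candido and Galego \cite{CG13} and of Malec and Piasecki \cite{MP25},
Gergont and Piasecki \cite{GP26} have computed the distance from the space $c$ of convergent
sequences to every $C(K)$ isomorphic to it. For our pair, Korpalski and Plebanek \cite{KP25}
proved that
\[ 7.41<\bmd(L_\infty,\ell_\infty)\le (3+\sqrt2)^2<19.49,\]
and Kania and Lewicki \cite{KL26} lowered the upper estimate to $9+6\sqrt3<19.40$.

The main purpose of this note is to give a simpler proof of the lower estimate.
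It is contained in sections \ref{p} and \ref{slb}, and it yields more, namely
\[ \bmd(L_\infty,\ell_\infty)\ge 8.\]
Section \ref{flb}, which is not needed for this, recovers the general bound $3+2\sqrt2$
of \cite{KP25} without the zero-dimensionality assumed there.
In section \ref{ub} we derive the upper estimates from one lemma applied twice.
The isomorphisms in that section are those of \cite{KP25} and \cite{KL26};
only their verification is shorter.

Let us say what the lower bounds owe to \cite{KP25}. We take from there the functionals
$\nu_n$, the functions $\phi_n$, the constant $r$ and the almost extremal function $\phi$
of section \ref{p}. The ideas of perturbing $\phi$ on small sets and of correcting the
perturbation by an almost everywhere convergent series in the $\phi_n$ also come from that
paper. Test functions obtained by changing signs on a small set are a common tool in this area,
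see e.g.\ \cite[Lemma 3.2]{GP26}.

In \cite{KP25} the correction is made once, with a carefully tuned coefficient. Its analysis
rests on a technical lemma about the variation of finitely additive measures, and leads to two
competing estimates, which are balanced and then minimized by computer.
We observe instead that the correction turns \emph{every} admissible perturbation into another
one. Comparing the height of the result with the supremum of all possible heights gives at once
\[ \|T\|\cdot\|T^{-1}\|\cdot r(1-r)\ge 2,\]
and it remains to recall that $r(1-r)\le 1/4$.

\section{Preliminaries}\label{p}

Compact spaces are nonempty and Hausdorff. Let $X$ be either $L_\infty$ or a space $C(K)$;
in the first case inequalities between functions are meant almost everywhere.
A bounded sequence of disjointly supported functions $f_k\in X$ is weakly null,
since a choice of signs gives $\sum_k|\nu(f_k)|\le\|\nu\|\sup_k\|f_k\|$ for $\nu\in X^\ast$.

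Let $L$ be a compactification of the discrete set $\omega$ of natural numbers
(for $L=\beta\omega$ we have $C(L)=\ell_\infty$), and let $T$ be an isomorphism of $X$ onto $C(L)$.
We rescale $T$ so that $\|T^{-1}\|=1$ and fix any $t>\|T\|$.
To estimate $\bmd(X,C(L))$ from below it suffices to estimate every such $t$.

For $n\in\omega$ put $\nu_n(f)=Tf(n)$ and $\phi_n=T^{-1}\chi_{\{n\}}$.
Then $\nu_n(\phi_n)=1$, $\nu_n(\phi_m)=0$ for $m\ne n$, and
\begin{equation}\label{norm}
\|f\|\le\sup_n|\nu_n(f)|\le t\|f\| \quad\mbox{for } f\in X.
\end{equation}
Let $r$ be the supremum of the norms of all finite sums $\sum_{i\in I}\pm\phi_i$.
By \eqref{norm}, $0<r\le 1$. The function $\sum_{i\in I}|\phi_i|$ is the pointwise maximum
of these sums over the choices of signs, so $\sum_n|\phi_n|\le r$.

Given $0<\eps<r/2$, choose a finite sum $\phi=\sum_{i\in I}\pm\phi_i$ of norm greater
than $r-\eps$. After reversing all the signs if necessary, the set $B=\{\phi>r-\eps\}$ has positive
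measure (if $X=L_\infty$) or is nonempty and open (if $X=C(K)$). We have
\begin{equation}\label{sum}
|\phi|+\sum_{n\notin I}|\phi_n|\le r,
\quad\mbox{and hence}\quad \sum_{n\notin I}|\phi_n|\le\eps \ \mbox{ on } B.
\end{equation}

Call a sequence $(f_k)$ in $X$ \emph{admissible} if it is weakly null and
$|\nu_n(f_k)|\le 1$ for all $k$ and all $n\notin I$.

\begin{lemma}\label{adm}
If $(f_k)$ is admissible then $\limsup_k\|\phi+f_k\|\le 1$.
\end{lemma}

\begin{proof}
For $n\notin I$ we have $|\nu_n(\phi+f_k)|=|\nu_n(f_k)|\le 1$. For each of the finitely many
$n\in I$ we have $|\nu_n(\phi+f_k)|\to|\nu_n(\phi)|=1$. Now apply \eqref{norm}.
\end{proof}

\section{First lower bound}\label{flb}

A single admissible sequence gives the following result, proved in \cite[section 3]{KP25}
for zero-dimensional $K$.

\begin{theorem}\label{first}
Let $K$ be a compact space with no isolated points and let $L$ be a compactification of $\omega$.
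If $C(K)$ and $C(L)$ are isomorphic then
\[ \bmd\big(C(K),C(L)\big)\ge 3+2\sqrt2.\]
\end{theorem}

\begin{proof}
We use the notation of section \ref{p} with $X=C(K)$. Note that $1=\nu_n(\phi_n)\le\|T\|r<tr$.
As $K$ has no isolated points, $B$ contains infinitely many pairwise disjoint nonempty open sets.
Hence there are disjointly supported continuous functions $u_k:K\to[0,1]$ of norm one
that vanish outside $B$.

For $n\notin I$, both functions $(2u_k-1)\phi\pm\phi_n$ have norm at most $r$ by \eqref{sum}.
Applying $\nu_n$ to them we get $2|\nu_n(u_k\phi)|+1\le tr$, so the sequence
$f_k=2u_k\phi/(tr-1)$ is admissible. Evaluating $\phi+f_k$ at a point where $u_k=1$, we infer from
Lemma \ref{adm} that
\[ (r-\eps)\cdot\frac{tr+1}{tr-1}\le 1.\]
Letting $\eps\to0$ gives $tr^2-(t-1)r+1\le 0$. The discriminant $(t-1)^2-4t$ is therefore
nonnegative, which for $t>1$ means that $t\ge 3+2\sqrt2$.
\end{proof}

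\section{Second lower bound}\label{slb}

Now let $X=L_\infty$ and $L=\beta\omega$, and keep the notation of section \ref{p}.
By \eqref{norm} and \eqref{sum}, the series
\[ Wf=\sum_{m\notin I}\nu_m(f)\,\phi_m\]
converges absolutely almost everywhere and defines a bounded linear operator $W$ on $L_\infty$.
(The series need not converge in norm, and we never apply a functional to it term by term.)

\begin{theorem}\label{main}
$\bmd\big(L_\infty[0,1],\ell_\infty\big)\ge 8$.
\end{theorem}

\begin{proof}
Fix a sequence of pairwise disjoint sets $A_k\subseteq B$ of positive measure.
Say that a number $c\ge0$ is a \emph{height} if some admissible sequence $(f_k)$ satisfies
$f_k\ge c$ on $A_k$ for every $k$. The zero sequence shows that $0$ is a height.
Let $s$ be the supremum of all heights. Since $\phi>r-\eps$ on each $A_k$, Lemma \ref{adm} gives
\begin{equation}\label{height}
0\le s\le 1-r+\eps.
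\end{equation}

Take a height $c$, witnessed by $(f_k)$, and put
\[ g_k=2\chi_{A_k}\phi+2f_k-Wf_k.\]
Each of the three terms tends weakly to zero: the first by disjointness, and the last because
$W$ is bounded and linear. By \eqref{sum} we have $|Wf_k|\le\eps$ on $B$, so
\[ g_k\ge 2r+2c-3\eps \quad\mbox{on } A_k.\]

Fix $k$ and $n\notin I$. Since $\nu_n(\phi)=0$ and $\nu_n(\phi_n)=1$, we have
$\nu_n(g_k)=\nu_n(h)$, where
\[ h=(2\chi_{A_k}-1)\,\phi+\big(2\nu_n(f_k)\,\phi_n-Wf_k\big).\]
The first summand has modulus $|\phi|$. The second is the series $-Wf_k$ with the sign of its
$n$-th term reversed, and all its coefficients lie in $[-1,1]$.
Thus $\|h\|\le r$ by \eqref{sum}, and so $|\nu_n(g_k)|\le tr$.

We have shown that the sequence $g_k/(tr)$ is admissible and that $(2r+2c-3\eps)/(tr)$
is a height. Taking the supremum over $c$ we obtain $2r+2s-3\eps\le trs$, that is,
\[ 2r-3\eps\le (tr-2)\,s.\]
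The left-hand side is positive, so $tr>2$, and by \eqref{height} we may replace $s$ with $1-r+\eps$.
As $t$ and $r$ do not depend on $\eps$, it follows that $2r\le(tr-2)(1-r)$. Hence
\[ 2\le t\,r(1-r)\le t/4,\]
and $t\ge 8$.
\end{proof}

\section{Upper bound}\label{ub}

Direct sums carry the maximum norm, and a subspace is called $1$-complemented if it is the range
of a projection of norm one. The decomposition method identifies each of the spaces $X$ and $Y$
with $X\oplus Y$. If the two coordinates are estimated separately, there is no need to compute
the composition of these identifications.

\begin{lemma}\label{dec}
Let $Y$ be isometric both to $Y\oplus Y$ and to a $1$-complemented subspace of $X$.
For every $a>0$ there is a linear bijection $x\mapsto(u,v)$ of $X$ onto $X\oplus Y$ such that
\[ \|u\|\le(2+1/a)\|x\|,\qquad \|v\|\le\|x\|,\qquad
\|x\|\le 2\|u\|+\max\big(a\|u\|,\|v\|\big).\]
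\end{lemma}

\begin{proof}
Regard $Y$ as the range of a norm-one projection $P$ on $X$, and let $J$ be a linear isometry of
$Y\oplus Y$ onto $Y$. Given $x$, write $Px=J(w,v)$ and put $u=x-Px+w/a$.
The map $x\mapsto(u,v)$ has the two-sided inverse
\[ (u,v)\mapsto u-Pu+J(aPu,v),\]
and the three estimates follow from these formulas by the triangle inequality.
\end{proof}

\begin{theorem}[\cite{KP25}, \cite{KL26}]\label{upper}
Suppose that each of the Banach spaces $X$, $Y$ is isometric to its own square and to a
$1$-complemented subspace of the other. Then
\[ \bmd(X,Y)\le 9+6\sqrt3<(3+\sqrt2)^2.\]
\end{theorem}

\begin{proof}
Take $a,b>0$ with $2+1/a=ab^2$, and let $x\mapsto(u,v)$ be given by Lemma \ref{dec}.
The same lemma, with $X$ and $Y$ interchanged, gives a linear bijection $y\mapsto(u',v')$
of $Y$ onto $X\oplus Y$ such that
\[ \|v'\|\le ab^2\|y\|,\qquad \|u'\|\le\|y\|,\qquad
\|y\|\le 2\|v'\|+\max\big(a\|v'\|,\|u'\|\big).\]
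Let $x$ correspond to $y$ when $u=bu'$ and $v'=bv$; this is a linear bijection of $X$ onto $Y$.
Then $\|v'\|\le b\|x\|$ and $\|u'\|\le ab\|x\|$, so $\|y\|\le(2+a)b\|x\|$.
Symmetrically, $\|x\|\le(2+a)b\|y\|$. Therefore
\[ \bmd(X,Y)\le(2+a)^2b^2=(1+2/a)^2(2a+1).\]
For $a=1+\sqrt2$ we have $b=1$ and get the constant $(3+\sqrt2)^2$ of \cite{KP25}.
For $a=1+\sqrt3$ we have $1+2/a=\sqrt3$ and get the constant $9+6\sqrt3$ of \cite{KL26}.
\end{proof}

\begin{corollary}
$8\le\bmd\big(L_\infty[0,1],\ell_\infty\big)\le 9+6\sqrt3$.
\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{main}. Splitting $[0,1]$ into two intervals and $\omega$
into two infinite sets shows that both spaces are isometric to their squares.
If $(D_n)$ are disjoint nondegenerate subintervals of $[0,1]$ and $(h_n)$ is dense in the unit ball
of $L_1[0,1]$, then $x\mapsto\sum_n x(n)\chi_{D_n}$ and $f\mapsto\big(\int fh_n\big)_n$ embed each
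space isometrically into the other. Both spaces are $1$-injective, that is, their isometric copies
are $1$-complemented in any Banach space containing them \cite[section 4.3]{AK06}.
So Theorem \ref{upper} applies.
\end{proof}

The proof of Theorem \ref{main} uses the surjectivity of $T$ only to define the functions $\phi_n$.
Thus the bound $8$ holds for the distortion of every isomorphic embedding of $L_\infty$ into
$\ell_\infty$ whose range contains $c_0$. We do not know whether it is optimal even in this wider class.

\end{document}
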